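\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\tilde{\mathcal{S}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Nash map by a count of dimensions]{A counting proof of the
Pl\'enat--Popescu-Pampu criterion for a bijective Nash map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\cS,0)$ be a normal complex surface singularity. Pl\'enat and
Popescu-Pampu proved that its Nash map is bijective under a condition on
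the intersection matrix of the minimal resolution. The known proofs of this
criterion rely on a vanishing theorem or on a theorem of global generation.
We derive it from two elementary inequalities between colengths of ideals,
without cohomology, ampleness or the Riemann--Roch theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\cS,0)$ be a singular germ of normal complex analytic surface, with
local ring $(R,\mathfrak m)$, and let
$$\pi:(\tS,E)\rightarrow(\cS,0)$$
be the minimal resolution. We write $(E_i)_{i\in I}$ for the irreducible
components of the reduced curve $E=\pi^{-1}(0)$. They may be singular, and
they need not cross normally.

The formal maps $(\C,0)\to(\cS,0)$, called \emph{arcs}, are parametrized by
a scheme $(\cS,0)_\infty$. A non-constant arc has a unique lift to $\tS$,
which is based at a point of $E$. If $X$ is an irreducible component of
$(\cS,0)_\infty$, the lift of a Zariski-generic arc of $X$ is based on a
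single component of $E$, denoted $\cN(X)$. Nash \cite{N} showed that this
defines an injective map $\cN$, the \emph{Nash map}, from the components of
$(\cS,0)_\infty$ to those of $E$ (see also \cite{IK}). He asked whether it
is onto.

The main theorem of Pl\'enat and Popescu-Pampu \cite[Theorem 5.1]{PP1} is
the following:

\medskip
\emph{Assume that for every ordered pair $i\neq j$ there is an integral
divisor $D=\sum_l a_lE_l$ with $a_i<a_j$ and $D\cdot E_l<0$ for all
$l\in I$. Then $\cN$ is bijective.}
\medskip

We know of the following ways to obtain it. The first three construct a
function which vanishes less along $E_i$ than along $E_j$; this is where the
difficulty lies.

$\bullet$ The original proof uses the Laufer--Ramanujam vanishing theorem on
$\tS$, then Serre duality, Riemann--Roch and adjunction on the possibly
singular curves $E_i$.

$\bullet$ Morales \cite{Mo} uses the theorem that $\cO_{\tS}(-D)$ is
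globally generated when $(D+2K_{\tS})\cdot E_l\leq0$ for all $l$; see also
\cite[Remark 3.2]{PP1}.

$\bullet$ Lejeune-Jalabert and the referee of \cite{PP1} observed that one
may instead quote the ampleness of $\cO_{\tS}(-D)$ from Lipman
\cite[proof of 12.1]{Li}; see \cite[Remark 4.4]{PP1}. This method is carried
to higher dimensions in \cite{PP2}.

$\bullet$ Fern\'andez de Bobadilla and Pe Pereira \cite{FP} proved that
$\cN$ is bijective for all surfaces, and de Fernex and Docampo \cite{FD}
gave a second proof. Both rest on Reguera's curve selection lemma \cite{R2}
and lie much deeper.

\medskip
Here we obtain the required function by counting dimensions. Take any
non-zero $g\in\mathfrak m$, and let $Z$ be the exceptional part of its
divisor. Restriction to the curve $g=0$ shows that vanishing along $nD+Z$
imposes at least $-nD\cdot Z-O(1)$ more linear conditions on a function than
vanishing along $nD$. Now add the components of $Z$ one at a time. The step
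which adds $E_l$ imposes at most $-nD\cdot E_l+O(1)$ conditions. These upper
bounds sum to the lower bound, up to a constant, so for large $n$ every step
imposes some condition. In particular, some function vanishes along $nD$ but
not along $nD+E_i$, and this is the function we want.

Section \ref{test} reduces the theorem to the existence of such functions.
The count is made in Section \ref{count} and applied in Sections \ref{cond}
and \ref{main}. Apart from Nash's result recalled above, we use only the
basic properties of intersection numbers on $\tS$, their negative
definiteness on $E$, and the coherence of direct images under \emph{finite}
maps.

\section{A criterion for lying in the image of the Nash map}\label{test}

For $f\in R$, let $v_i(f)$ be the order of vanishing of $f\circ\pi$ along
$E_i$, with $v_i(0)=\infty$. If $f\neq0$, then
$$\dv(f\circ\pi)=\sum_{i\in I}v_i(f)E_i+C_f,$$
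where the effective divisor $C_f$ meets $E$ in a finite set.

The next statement is a form of the valuative criterion of Reguera
\cite[Theorem 1.10]{R1} and Pl\'enat \cite{P}. Its proof uses the same
closedness argument as \cite[Proposition 2.1]{PP1}.

\begin{proposition}\label{arcs}
Let $i\in I$. Suppose that for each $j\neq i$ there is $f_j\in R$ with
$v_i(f_j)<v_j(f_j)$. Then $E_i$ is in the image of $\cN$.
\end{proposition}

\begin{proof}
Choose a smooth point of $E$ which lies on $E_i$ and on none of the curves
$C_{f_j}$. Let $\alpha$ be the image under $\pi$ of an arc transverse to
$E_i$ at this point. Then
$$\ord_t(f_j\circ\alpha)=v_i(f_j)<v_j(f_j)\qquad\text{for all } j\neq i.$$
Let $X$ be an irreducible component of $(\cS,0)_\infty$ containing $\alpha$,
and suppose that $\cN(X)=E_j$ with $j\neq i$. The lift of a generic arc
$\phi$ of $X$ is based at a point of $E_j$. Near that point, $f_j\circ\pi$
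is divisible by the $v_j(f_j)$-th power of an equation of $E_j$. Hence
$$\ord_t(f_j\circ\phi)\geq v_j(f_j).$$
This is a Zariski-closed condition on $\phi$, because in an embedding of
$(\cS,0)$ in $(\C^r,0)$ each coefficient of $f_j\circ\phi$ is a polynomial
in the coefficients of $\phi$. So it holds on all of $X$, and in particular
for $\alpha$. This is a contradiction, and therefore $\cN(X)=E_i$.
\end{proof}

\section{Construction of functions by a count of dimensions}\label{count}

A \emph{cycle} is an integral combination of the $E_l$. For an effective
cycle $F=\sum_l b_lE_l$, put
$$J(F):=\{f\in R \mid v_l(f)\geq b_l \text{ for all } l\in I\},
\qquad h(F):=\dim_\C R/J(F).$$
We estimate the increments of $h$, first from above and then from below.

\begin{lemma}\label{upper}
For every effective cycle $F$ and every $l\in I$, the number $h(F)$ is
finite and
$$h(F+E_l)-h(F)\leq\max\{0,\,1-F\cdot E_l\}.$$
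\end{lemma}

\begin{proof}
For $f\in J(F)$, view $f\circ\pi$ as a section of the line bundle
$\cO_{\tS}(-F)$ and pull it back to the normalization of $E_l$. The result
is zero exactly when $f\in J(F+E_l)$. Thus $J(F)/J(F+E_l)$ embeds in the
space of sections of a line bundle of degree $d=-F\cdot E_l$ on a compact
connected Riemann surface. A non-zero section has $d$ zeros, counted with
multiplicity. So there is none if $d<0$, and if $d\geq0$ a section is
determined by its first $d+1$ Taylor coefficients at one point. This gives
$\dim_\C J(F)/J(F+E_l)\leq\max\{0,d+1\}$. Finiteness follows by induction
from $h(0)=0$.
\end{proof}

Fix any non-zero $g\in\mathfrak m$ and write
$$\dv(g\circ\pi)=Z+C,\qquad Z=\sum_{l\in I}v_l(g)E_l,\qquad C=C_g.$$
As $g(0)=0$, all the coefficients of $Z$ are positive.

\begin{lemma}\label{lower}
There is an integer $\delta$ such that, for every effective cycle $F$,
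$$h(F+Z)-h(F)\geq-(F+Z)\cdot Z-\delta.$$
\end{lemma}

\begin{proof}
Regard $C$ as a possibly non-reduced curve, and consider the restriction
homomorphism
$$\rho:R\longrightarrow B:=\prod_{p\in C\cap E}\cO_{C,p}.$$
It is the stalk at $0$ of $\cO_{\cS}\to\pi_*\cO_C$. The map $C\to\cS$ is
proper with finite fibres, so $\pi_*\cO_C$ is coherent, and it is a closed
embedding over $\cS\setminus\{0\}$. The cokernel of $\cO_{\cS}\to\pi_*\cO_C$
is therefore coherent and zero outside $0$. By the Nullstellensatz,
$\delta:=\dim_\C B/\rho(R)$ is finite. (See \cite[Chapter 3]{GR} for these
two standard facts.)

Put $G=F+Z$. A function $f$ lies in $J(F)$ if and only if $gf$ lies in
$J(G)$. So multiplication by $g$ embeds $R/J(F)$ in $R/J(G)$, and
$$h(G)-h(F)=\dim_\C R/(J(G)+gR).$$
Let $u\in B$ be the element whose component at each $p$ is the restriction
of a local equation of $G$. The effective divisors $G$ and $C$ have no common
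component, so $G\cdot C$ is the sum of their local intersection
multiplicities. Since $Z+C$ is principal, we get
$$\dim_\C B/uB=G\cdot C=-G\cdot Z.$$
Finally, $\rho(g)=0$ and $\rho(J(G))\subset uB$. Hence $\rho$ induces a
linear map
$$R/(J(G)+gR)\longrightarrow B/uB.$$
Its cokernel is a quotient of $B/\rho(R)$, so its source has dimension at
least $-G\cdot Z-\delta$.
\end{proof}

Subtracting one estimate from the other produces functions:

\begin{proposition}\label{exist}
For each $i\in I$ there is a constant $c_i$ such that
$$\dim_\C J(F)/J(F+E_i)\geq-F\cdot E_i-c_i$$
for every effective cycle $F$ satisfying $F\cdot E_l\leq0$ for all $l\in I$.
\end{proposition}

\begin{proof}
Write $Z=E_{l_1}+\dots+E_{l_m}$, with repetitions allowed and $l_1=i$. Put
$Z_k=E_{l_1}+\dots+E_{l_k}$. For $2\leq k\leq m$, apply Lemma \ref{upper} to
$F+Z_{k-1}$ and $E_{l_k}$. As $-F\cdot E_{l_k}\geq0$, it gives
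$$h(F+Z_k)-h(F+Z_{k-1})\leq-F\cdot E_{l_k}+|1-Z_{k-1}\cdot E_{l_k}|.$$
Summing over $k$, we find a constant $b$, independent of $F$, such that
$$h(F+Z)-h(F+E_i)\leq-F\cdot(Z-E_i)+b.$$
Subtract this from the inequality of Lemma \ref{lower}:
\[
h(F+E_i)-h(F)\geq-F\cdot E_i-(Z^2+\delta+b).\qedhere
\]
\end{proof}

\begin{remark}
\textbf{a)} The count is modelled on the classical proof of Riemann's
inequality for a curve. There too, a lower bound coming from one auxiliary
function is combined with an upper bound for each single step (see
\cite[Chapter 8]{Fu}). Building a cycle one component at a time is familiar
from Laufer's computation sequences \cite{La}.

\textbf{b)} Estimates like Proposition \ref{exist} are known by cohomological
methods, and only the proof is offered as new. Cutkosky \cite{Cu} studies the
growth of $J(nF)/J(nF+E_i)$ by means of Riemann--Roch. Relations between the
function $h$ and delta invariants of curves on $\cS$ are obtained in
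\cite{CLMN} from vanishing theorems.

\textbf{c)} The results used in the earlier proofs give more than
Proposition \ref{exist}: either global generation, or a threshold expressed
in terms of $K_{\tS}$. Neither is needed for the Nash map.
\end{remark}

\section{The condition (*)}\label{cond}

The hypothesis of the theorem is condition (*) of \cite{PP1}. It is phrased
there in terms of the strict Lipman semigroup and the fundamental
half-spaces. Written out, it reads:

\medskip
(*) \emph{for every ordered pair of distinct indices $i,j\in I$, there is a
cycle $D=\sum_l a_lE_l$ with $a_i<a_j$ and $D\cdot E_l<0$ for all $l\in I$.}

\begin{proposition}\label{separate}
If \textup{(*)} holds, then for all $i\neq j$ some $f\in R$ satisfies
$v_i(f)<v_j(f)$.
\end{proposition}

\begin{proof}
Let $D$ be the cycle given by (*). We recall why it is effective. Write
$D=P-N$, with $P$ and $N$ effective and without common component. Then
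$0\geq D\cdot N\geq-N^2$, so $N=0$ because the intersection form is negative
definite \cite{Mu}.

Take an integer $n>\max\{0,c_i\}$. Then $-nD\cdot E_i\geq n>c_i$, so by
Proposition \ref{exist} there is $f\in J(nD)\setminus J(nD+E_i)$. It
satisfies
\[
v_i(f)=na_i<na_j\leq v_j(f).\qedhere
\]
\end{proof}

\section{The proof of the theorem}\label{main}

\begin{theorem}[Pl\'enat and Popescu-Pampu]\label{thm}
A normal surface singularity which satisfies \textup{(*)} has a bijective
Nash map.
\end{theorem}

\begin{proof}
By Proposition \ref{separate}, the hypothesis of Proposition \ref{arcs} holds
for every $i\in I$. So $\cN$ is surjective. It is injective by Nash's
theorem.
\end{proof}

The special case emphasized in \cite{PP1} follows as it does there.

\begin{corollary}
The Nash map is bijective whenever $E\cdot E_l<0$ for all $l\in I$.
\end{corollary}

\begin{proof}
For the pair $(i,j)$, take $D=nE+E_j$ with $n$ large in condition (*).
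\end{proof}

\begin{thebibliography}{99}

\bibitem{CLMN} J.~I. Cogolludo-Agust\'in, T. L\'aszl\'o, J. Mart\'in-Morales,
A. N\'emethi, \emph{Delta invariant of curves on rational surfaces I. The
analytic approach}, arXiv:1911.07539.

\bibitem{Cu} S.~D. Cutkosky, \emph{Analytic spread of filtrations on two
dimensional normal local rings}, arXiv:2203.05935.

\bibitem{FD} T. de Fernex, R. Docampo, \emph{Terminal valuations and the Nash
problem}, Invent. Math. \textbf{203} (2016), 303--331.

\bibitem{FP} J. Fern\'andez de Bobadilla, M. Pe Pereira, \emph{The Nash
problem for surfaces}, Ann. of Math. \textbf{176} (2012), 2003--2029.

\bibitem{Fu} W. Fulton, \emph{Algebraic curves}, Benjamin, 1969.

\bibitem{GR} H. Grauert, R. Remmert, \emph{Coherent analytic sheaves},
Springer, 1984.

\bibitem{IK} S. Ishii, J. Koll\'ar, \emph{The Nash problem on arc families of
singularities}, Duke Math. J. \textbf{120} (2003), 601--620.

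\bibitem{La} H. Laufer, \emph{On rational singularities}, Amer. J. Math.
\textbf{94} (1972), 597--608.

\bibitem{Li} J. Lipman, \emph{Rational singularities, with applications to
algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36}
(1969), 195--279.

\bibitem{Mo} M. Morales, \emph{Some numerical criteria for the Nash problem on
arcs for surfaces}, Nagoya Math. J. \textbf{191} (2008), 1--19.

\bibitem{Mu} D. Mumford, \emph{The topology of normal singularities of an
algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES
\textbf{9} (1961), 5--22.

\bibitem{N} J.~F. Nash, \emph{Arc structure of singularities}, Duke Math. J.
\textbf{81} (1995), 31--38.

\bibitem{P} C. Pl\'enat, \emph{\`A propos du probl\`eme des arcs de Nash},
Ann. Inst. Fourier \textbf{55} (2005), 805--823.

\bibitem{PP1} C. Pl\'enat, P. Popescu-Pampu, \emph{A class of non-rational
surface singularities with bijective Nash map}, Bull. Soc. Math. France
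\textbf{134} (2006), 383--394; arXiv:math/0410145.

\bibitem{PP2} C. Pl\'enat, P. Popescu-Pampu, \emph{Families of higher
dimensional germs with bijective Nash map}, Kodai Math. J. \textbf{31} (2008),
199--218; arXiv:math/0605566.

\bibitem{R1} A.~J. Reguera, \emph{Families of arcs on rational surface
singularities}, Manuscripta Math. \textbf{88} (1995), 321--333.

\bibitem{R2} A.~J. Reguera, \emph{A curve selection lemma in spaces of arcs
and the image of the Nash map}, Compos. Math. \textbf{142} (2006), 119--130.

\end{thebibliography}

\end{document}
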